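# Complete anomaly conditions for discrete family symmetries and the Green–Schwarz mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jacobian of the path-integral measure sees only the determinant of a discrete transformation. We determine the whole four-dimensional anomaly, defined by the η invariant, for every representation of every irreducible finite subgroup of $SU(3)$ and of every finite subgroup of $SU(2)$ or $SO(3)$. It cancels if and only if a short list of congruences holds. Exactly two of them cannot be seen on abelian subgroups: a cubic congruence for groups containing $\Delta(27)$, and a Witten-type condition for groups with quaternion Sylow subgroup. The second corrects the published result for $Q_8$ and $T'$. We obtain necessary and sufficient Green–Schwarz conditions for these groups at arbitrary Kac–Moody levels $k_2,k_3$. We also prove that for general finite groups no test on subgroups with a bounded number of generators can suffice.

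## 1 Anomaly of discrete symmetries

A finite group $G$ is anomalous when the fermion partition function cannot be defined consistently in background $G$ bundles. Araki [1] measured this with Fujikawa's Jacobian. He found that a non-abelian transformation enters only through its determinant, so that the Green–Schwarz (GS) conditions look like those of $Z_N$. This criterion was developed further in [2–4].

The Jacobian probes only some backgrounds. Let the left-handed Weyl fermions form a representation $R$ of $G$. The whole anomaly is [5]

$$\alpha(R)(M)=\tfrac12\left(\eta+\dim\ker D_R\right)\bmod 1,$$

where $D_R$ is the Dirac operator on a closed spin five-manifold $M$ with a $G$ bundle. This defines a homomorphism $\alpha(R):\Omega_5^{\rm Spin}(BG)\to\mathbb R/\mathbb Z$. It is additive in $R$, odd under complex conjugation, and zero for real $R$. We allow virtual representations, and call $R$ *anomaly free* if $\alpha(R)=0$.

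Cyclic groups were settled by Hsieh [6]; see also [7]. If the generator of $Z_n$ has eigenvalues $e^{2\pi iq/n}$ on $R$, then $R$ is anomaly free if and only if

$$(n^2+3n+2)\sum q^3\equiv0 \pmod{6n},\qquad 2\sum q\equiv 0\pmod n. \tag{C}$$

Much less is known for non-abelian groups. Davighi, Gripaios and Lohitsiri [8] treated $S_3$, $A_4$, $Q_8$, $T'$ and the dihedral groups. Luhn and Ramond [9] and Luhn [10] derived conditions for several groups on the assumption that they descend from a continuous gauge group. The general non-abelian case is left open in [4, 11]. As in [1], we assume no continuous origin.

We use three standard facts. The second is the "anomaly interplay" of [8].

**(i) Transfer.** $R$ is anomaly free if and only if it is so on a Sylow $p$-subgroup for each prime $p$. On a $p$-group the order of $\alpha(R)$ is a power of $p$. Also $\alpha({\rm Ind}\,\psi)={\rm tr}\,\alpha(\psi)$, where the transfer ${\rm tr}$ means evaluation on the covering space.

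**(ii) Anomaly polynomials.** Let $H$ be a torus, $U(2)$, $U(2)\times U(1)$, or $SU(n)$ with $n\ge3$. Then $\Omega_5^{\rm Spin}(BH)=0$. If $R$ is pulled back from $H$, the index theorem [12] shows that $\alpha(R)$ depends only on $\Phi={\rm ch}_3-p_1{\rm ch}_1/24$. We write $\alpha(R)=[\Phi]$. If $\Phi$ is an integral cohomology class, $[\Phi]$ is given by the pairing $H^6(G;\mathbb Z)={\rm Hom}(H_5(G),\mathbb Q/\mathbb Z)$.

In particular, let $x,y$ be one-dimensional characters with first Chern classes $X,Y$. Put $w=[\frac12(X^2Y+XY^2)]$ and $u=[X^2Y]$. Then

$$\begin{aligned}\alpha(x^a)&=a\,\alpha(x)+\tfrac16(a^3-a)[X^3],\\ \alpha(x^ay^b)&=\alpha(x^a)+\alpha(y^b)+ab^2\,w+\tfrac12ab(a-b)\,u.\end{aligned}\tag{1}$$

**(iii) Odd order.** If $|G|$ is odd, $R$ is anomaly free if and only if $\det R=1$ and $c_3(R)=0$ in $H^6(G;\mathbb Z)$. Indeed (C) forces $\det R=1$. Then $2\alpha(R)=[c_3(R)]$ by (ii), and $\Omega_5^{\rm Spin}(BG)\to H_5(G)$ is onto.

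## 2 The Green–Schwarz mechanism

Take the gauge group $H=SU(3)_C\times SU(2)_L$, leaving out hypercharge as in [1]. Let the fermions form $\bigoplus_r r\otimes\rho_r$ under $H\times G$, and suppose that the anomalies of $H$ alone cancel. With $T_i(r)$ the Dynkin indices, put

$$R=\bigoplus_r(\dim r)\,\rho_r,\qquad R_i=\bigoplus_r2T_i(r)\,\rho_r\quad(i=2,3).$$

The axion transforms by a character, $e^{ia}\to\chi(g)e^{ia}$. We take its couplings to be those induced by heavy fermions in $S\oplus\overline{\chi\otimes S}$ with mass proportional to $e^{ia}$, where

$$S=k_3(\mathbf3,\mathbf1)+k_2(\mathbf1,\mathbf2)+S_0 .$$

Here $S_0$ is any virtual representation of $G$ that is neutral under $H$. This gives the usual GS terms with levels $k_3,k_2$. The dimension of $S$ fixes the gravitational term, and $S_0$ allows couplings to the $G$ background. The GS sector has the anomaly of $(1-\chi)\otimes S$.

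Since $BH$ is 3-connected,

$$\Omega_5^{\rm Spin}(BG\times BH)=\Omega_5^{\rm Spin}(BG)\oplus\Omega_5^{\rm Spin}(BH)\oplus\left(G^{\rm ab}\otimes H_4(BH)\right).$$

The last summand is generated by $S^1\times S^4$, with holonomy $g$ on the circle and a unit instanton on the sphere. The phase there is the Jacobian. Hence the total anomaly cancels if and only if

$$\det R_3=\chi^{k_3},\qquad\det R_2=\chi^{k_2},\qquad\alpha(R_{GS})=0,\tag{2}$$

where $R_{GS}=R+(1-\chi)\otimes(3k_3+2k_2+S_0)$. The first two conditions are the determinant conditions of [1]. We now solve the third.

## 3 Anomalies of non-abelian discrete family symmetries

By (i) we may treat one Sylow subgroup $P$ at a time. In Sections 3.1 and 3.2 we assume that (C) holds for every element, which is certainly necessary.

### 3.1 Odd primes

Let $P\subset SU(3)$ be a $p$-group with $p$ odd, and let $V$ be its triplet. Cohomology has integer coefficients.

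Let $F\subset S^5\subset V$ be the set of points with non-trivial stabilizer. It is a finite union of circles. The stabilizers are odd-order subgroups of $SU(2)$, hence cyclic. Let $s$ be their largest order.

Each orbit of circles contributes to the Borel space of $F$ a bundle over a circle with fibre $BC$, where $C$ is the stabilizer. A cyclic group has no cohomology in odd degree. So $H^6_P(F)$ injects into the sum of the groups $H^6(C)$, and $sH^5_P(F)=0$.

Since $P$ acts freely off $F$, we have $H^6_P(S^5,F)=0$ and $H^5_P(S^5,F)=\mathbb Z$, with a generator of degree $|P|$ on $S^5$. The Gysin sequence

$$H^5_P(S^5)\to\mathbb Z\xrightarrow{\,c_3(V)\,}H^6(P)\to H^6_P(S^5)$$

now has two consequences.

- **(a)** A class in $H^6(P)$ that vanishes on cyclic subgroups is a multiple of $c_3(V)$.
- **(b)** The order of $c_3(V)$ is a multiple of $|P|/s$. Indeed, if $jc_3(V)=0$, some class in $H^5_P(S^5)$ has degree $j$. Its $s$-fold multiple vanishes on $F$, so $|P|$ divides $sj$.

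**Abelian $P$.** Write $V=x_1+x_2+x_3$. If some $x_i$ is trivial, then $c_3(V)=0$. Otherwise two of the $x_i$ have the same order $N$, and the third has order $N'$ dividing $N$. Three proper subgroups cannot cover $P$, so there is an element $g$ on which every $x_i$ attains its full order. On $\langle g\rangle$ the class $c_3(V)=X_1X_2X_3$ has order $N'$, and $N'c_3(V)=0$ on $P$. By (a) and (iii), the conditions (C) are sufficient.

**Non-abelian $P$.** Now $V$ is irreducible, so $p=3$. In a suitable basis $P=A\rtimes\langle t\rangle$, with $A$ diagonal and $t$ the cyclic permutation matrix. The weight lattice of $SU(3)$ is $\mathbb Z[t]/(1+t+t^2)$, and its ideals of 3-power index are the powers of $(1-t)$. Therefore

$$A=\{{\rm diag}(x_1,x_2,x_3)\in SU(3):\ x_i^n=1,\ \ x_1^{n'}=x_2^{n'}=x_3^{n'}\},$$

where $n'\ge3$ is a power of 3 and $n=n'$ or $3n'$. We have $|P|=3nn'$, and $P$ contains $\Delta(27)$. All elements outside $A$ have order 3, so $s=n'$. With $\zeta_n=e^{2\pi i/n}$, put

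$$g_0={\rm diag}(\zeta_n,\zeta_n,\zeta_n^{-2}),\qquad g_1={\rm diag}(1,\zeta_{n'},\zeta_{n'}^{-1}).$$

Let $v=\alpha(V)$. Since ${\rm Ind}(V|_A)=3V$, we have ${\rm tr}(v|_A)=3v$. Moreover $2v|_A=[X_1X_2X_3]$ is killed by $n$, so $3nv=0$. Together with (b) and (iii), this shows that **$v$ has order exactly $3n$**.

The irreducible representations of $P$ are singlets, or triplets of the form $\mathbf3_{a,b}={\rm Ind}(x_1^ax_2^b)$. We apply the transfer to (1) with $(x,y)=(x_1,x_2)$. We have ${\rm Ind}(x_1x_2)=\bar V$ and ${\rm Ind}(x_1^2)=V\otimes V-2\bar V$, while $\alpha(V\otimes V)=6v$ by (ii). Hence ${\rm tr}\,w=-3v$ and ${\rm tr}[X_i^3]=6v$. This gives

$$\alpha(\mathbf3_{a,b})=f_1\,v+\tfrac12f_2\,{\rm tr}\,u,\qquad f_1=a^3-3ab^2+b^3,\quad f_2=ab(a-b).\tag{3}$$

Since $n'X_1=n'X_3$ on $A$, we also have

$$n'\,{\rm tr}\,u=n'\,{\rm tr}[X_1X_2X_3]=6n'v.\tag{4}$$

Define

$$h(q)=\begin{cases}q^3-3q,&3\nmid q,\\ q^3,&3\mid q.\end{cases}$$

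This function is odd, and $h(q+n)\equiv h(q)\pmod{9n}$. So the sum of $h(q)$ over the eigenvalues $\zeta_n^q$ of $g_0$ on $R$ is well defined modulo $9n$.

We first remove the singlet part $R'$ of $R$, which is a representation of $P^{\rm ab}=Z_3\times Z_3$. On an element outside $A$ every triplet is the regular representation, which is real. So $R'$ satisfies (C) on three of the four order-3 subgroups of $P^{\rm ab}$, and $\det R'=1$. On the fourth subgroup, the image of $A$, the charges $0,\pm1$ of $R'$ therefore sum to some $3\kappa$.

Let $\mu$ be a singlet of charge 1 on that subgroup. Then $R'-\kappa\,{\rm Ind}(\mu|_A)$ satisfies (C) on all four subgroups, so it is anomaly free by the abelian case. It contributes zero to $\sum h(q)$, because $h$ is odd. After subtracting it, $R$ is a combination of the $\mathbf3_{a,b}$. Let $F_1,F_2$ be the sums of $f_1,f_2$ over this combination.

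The charges of $\mathbf3_{a,b}$ under $g_1$ are $b,\ a-b,\ -a$, and their cubes sum to $-3f_2$. So (C) gives $n'\mid F_2$. Then (3) and (4) yield

$$\alpha(R)=(F_1+3F_2)\,v .$$

The charges under $g_0$ are $a+b,\ a-2b,\ b-2a$. They are congruent modulo 3 and sum to zero, so the correction term in $h$ drops out. Thus

$$\sum h(q)=-6F_1+9F_2\equiv-6(F_1+3F_2)\pmod{9n}.$$

Since $v$ has order $3n$, the anomaly vanishes if and only if the charges of $g_0$ satisfy

$$\sum h(q)\equiv0\pmod{9n}.\tag{B}$$

### 3.2 The prime two

We use the classification of irreducible finite subgroups of $SU(3)$ [13]. There are eight exceptional groups, with Sylow 2-subgroups $Z_4$, $Z_2\times Z_2$, $D_8$ or $Q_8$ (here the subscript is the order). The others are monomial, with quotient $Z_3$ or $S_3$ by the diagonal subgroup.

In the monomial case the 2-part of the diagonal subgroup is invariant under $t$. Since 2 is prime in $\mathbb Z[t]/(1+t+t^2)$, this 2-part is $Z_N\times Z_N$ with $N$ a power of 2. A transposition exchanges the two factors, so its extension splits. Hence $P=Z_N\times Z_N$ or $P=Z_N\wr Z_2$.

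Subgroups of $SU(2)$ and $SO(3)$ have cyclic, dihedral or quaternion $P$. Dihedral groups, including $Z_2\times Z_2$, have only real representations. Three cases remain.

**$P=Z_N\times Z_N$ with $N\ge4$.** Let $(a,b)$ be the charges under the two factors. By (1) and (C),

$$\alpha(R)=\Big(\sum ab^2\Big)w+\tfrac12\Big(\sum a^2b-\sum ab^2\Big)u.\tag{5}$$

The mixed term in (1) must vanish for $(a,b)=(1,N)$, $(2,N)$ and $(N,1)$. The first two relations give $Nu=0$. The third then gives $Nw=\frac N2u$, so $N^2w=0$. The first now gives $\frac N2u=0$, and hence $Nw=0$. So a sufficient condition is

$$\sum a^2b\equiv\sum ab^2\equiv0\pmod N.\tag{A}$$

To prove necessity we build a test manifold for $Z_N\times Z_m$, with $(N,m)=(N,N)$ or $(8,2)$. The group $\Omega_3^{\rm Spin}(BZ_m)$ is $Z_{2m}\times Z_2$ for $4\mid m$, and $Z_8$ for $m=2$ [7, 14]. Let $\nu=2m$ or $8$ accordingly. Then $\nu$ copies of $L=S^3/Z_m$ bound a spin manifold $Z$ with a $Z_m$ bundle. Let $\Sigma$ be a sphere with $\nu$ holes, carrying a $Z_N$ bundle with the generator as holonomy round each hole. Glue

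$$M=(Z\times S^1)\cup(L\times\Sigma).$$

The $Z_N$ bundle is pulled back from a 2-complex, so $u(M)=0$. Next, $Y^2=-c_2(y\oplus\bar y)$. Trivialize this $SU(2)$ bundle over $L$, and hence over $L\times\Sigma$. Its Chern–Simons invariant on $L$ is $\pm1/m$, so its relative Chern number on $Z$ is $\pm\nu/m$ modulo $\nu$. Pairing with the holonomy on $S^1$ gives

$$2w(M)=[XY^2](M)=\pm\frac{\nu}{mN}.$$

For $m=N$, the number $w(M)$ therefore has order $N$. Equation (5), together with the exchange of the two factors, shows that (A) is necessary. For $(N,m)=(8,2)$, $w(M)$ has order 4. So for an element $z$ of order 8 and a commuting involution $\tau$, it is necessary that

$$\sum_{\tau=-1}a\equiv0\pmod4,\tag{A$'$}$$

where the sum runs over the $z$-charges of the $\tau$-odd fermions.

**$P=Z_N\wr Z_2$ with $N\ge4$.** Let $E={\rm Ind}\,x$ be the standard doublet, $d=\det E$, and $\sigma$ the sign character of the factor $Z_2$. The singlets are $d^j$ and $d^j\sigma$, and the doublets have the form $d^j\otimes{\rm Ind}\,x^k$. Put

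$$\omega=\alpha(E-d)=[-\tfrac12c_1c_2],\qquad W=\alpha(d\sigma-d).$$

Regarded as a representation of $U(2)\times U(1)$, the product $(1-E+d)(\sigma-1)^2$ has $\Phi=0$. On $P$ it equals $-2(1+d)(\sigma-1)$, because $E\sigma=E$. Hence $2W=0$. Now apply (1) to the pair $(d,\sigma)$. The relation $\sigma^2=1$ gives $u=4W=0$, and so $\alpha(d^j\sigma)=\alpha(d^j)+jW$.

Let $\Psi^k$ be the virtual representation of $U(2)$ with character $x^k+y^k$. The recursion $E\otimes{\rm Ind}\,x^k={\rm Ind}\,x^{k+1}+d\otimes{\rm Ind}\,x^{k-1}$ and fact (ii) give

$${\rm Ind}\,x^k=\begin{cases}\Psi^k,&k\text{ odd},\\ \Psi^k+(-d)^{k/2}(\sigma-1),&k\text{ even},\end{cases}\qquad\alpha(\Psi^k)=\alpha(d^k)+k^3\omega.\tag{6}$$

For any representation of $U(2)$, subtract the combination of powers of $d$ that agrees with it on ${\rm diag}(x,1)$. The remaining $\Phi$ is a multiple of $c_1c_2$. It is an integer multiple of $\frac12c_1c_2$, because the index on $S^2\times S^4$ with $c_1c_2=2$ is an integer. Therefore

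$$\alpha(R)=\alpha(R_d)+i\,\omega+j\,W,$$

with integers $i,j$ and with $R_d$ a combination of powers of $d$. We treat the three terms in turn.

1. On the first factor $Z_N$, the character $d$ is faithful and $\omega=W=0$. So (C) gives $\alpha(R_d)=0$.
2. On $Z_N\times Z_N$ we have $W=0$ and $\omega=-w$, which has order $N$. So (A) gives $N\mid i$. From ${\rm Ind}\,x^{N+1}=E$ and (6) we get $N(N^2+3N+3)\omega=0$. The second factor is odd, so $N\omega=0$ and hence $i\omega=0$.
3. If $N=4$, both ${\rm Ind}\,x^2$ and $d^2$ are real, and (6) gives $W=0$. If $N\ge8$, take $z={\rm diag}(\zeta_8,\zeta_8,\zeta_8^{-2})$ and let $\tau$ be the involution exchanging the first two axes. The representation $d\sigma-d$ contributes 2 modulo 4 to (A′). Since $R-j(d\sigma-d)$ is anomaly free, it obeys (A′). So $R$ obeys (A′) exactly when $j$ is even.

Thus (C) and (A), together with (A′) for $N\ge8$, are necessary and sufficient.

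**Quaternion $P$.** Let $E$ be the doublet of $P\subset SU(2)$, and let $z=-1$. The irreducible representations with $z=1$ are real. The others are the doublets $\Psi^k$ with $k$ odd. Since $E\cong\bar E$ we have $2\alpha(E)=0$, and (6) with $d=1$ gives $\alpha(\Psi^k)=\alpha(E)$. It remains to decide whether $\alpha(E)$ vanishes.

More generally, let $z$ be central of order $N$ in a finite group $K$. Let $B$ be a closed oriented four-manifold with a $K/\langle z\rangle$ bundle. Choose $e\in H^2(B;\mathbb Z)$ that reduces modulo $N$ to the obstruction to lifting this bundle to $K$, and modulo 2 to $w_2(B)$.

The disc bundle $D$ with Euler class $e$ is spin. It carries a $(K\times U(1))/Z_N$ bundle that reduces to $K$ on $M=\partial D$. The part of $R$ with $z$-charge $q$ extends over $D$ with scalar curvature form $qf/N$, where $f$ is a Thom form. We have $\int f^3=e^2$ and $\int fp_1(D)=3\,{\rm sign}(B)+e^2$. The index theorem gives, up to an overall sign,

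$$\alpha(R)(M)=\sum\left[\frac{q^3e^2}{6N^3}-\frac{q\,(3\,{\rm sign}(B)+e^2)}{24N}\right].\tag{7}$$

Take $K=Q_8$, and let $B$ be Hitchin's free quotient $K3/(Z_2\times Z_2)$ [15], which has signature $-4$. Its bundle $\Lambda^+$ of self-dual forms is flat, with holonomy $Z_2\times Z_2\subset SO(3)$. So the obstruction to lifting to $Q_8$ is $w_2(\Lambda^+)=w_2(B)$. This class has an integral lift $e$, as on every closed oriented four-manifold. For the doublet, $N=2$ and $q=1$ occurs twice, so

$$\alpha(E)(M)=-\tfrac18\,{\rm sign}(B)=\tfrac12 .$$

Every quaternion group contains $Q_8$. Hence $R$ is anomaly free if and only if

$$\#\{\text{eigenvalues }-1\text{ of }z\text{ on }R\}\equiv0\pmod4.\tag{W}$$

This disagrees with [8], where $Q_8$ is reported to be anomaly free and $T'$ to have only an anomaly of order 9. No such constraint was found in [10] either. We therefore give a second proof.

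In the Atiyah–Hirzebruch spectral sequence for $BQ_8$, consider $E^2_{4,1}=H_4(Q_8;Z_2)=Z_2$. The differential $d_2$ on it is dual to squaring on $H^2(Q_8;Z_2)$, which is zero. The target of $d_3$ vanishes, and that of $d_4$ splits off. So the generator is represented by a spin five-manifold. Since $c_2(E)$ generates $H^4(Q_8;\mathbb Z)=Z_8$, this manifold maps to the generator of $\Omega_5^{\rm Spin}(BSU(2))=Z_2$. On that generator the doublet has Witten's anomaly [16].

Equation (7) also checks (B). For $K=\Delta(27)$ take $B=T^2\times S^2$, with area classes $\gamma_1,\gamma_2$ and with two generators of $Z_3\times Z_3$ as holonomies on $T^2$. Then $e=2\gamma_1+6\gamma_2$ is allowed, and $e^2=24$. The triplet has anomaly $\pm4/9$, of order $9=3n$. This agrees with the class of order 9 in the cohomology of $\Delta(27)$ [17].

### 3.3 The complete conditions

Collecting the cases, we have proved the first part of the following.

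**Theorem 1.** *Let $G$ be an irreducible finite subgroup of $SU(3)$, or a finite subgroup of $SU(2)$ or $SO(3)$. A representation $R$ of $G$ is anomaly free if and only if all of the following hold.*

1. *Every element satisfies* (C).
2. *If the Sylow 2-subgroup is $Z_N\times Z_N$ or $Z_N\wr Z_2$ with $N\ge4$, then* (A) *holds. If it is $Z_N\wr Z_2$ with $N\ge8$, then* (A′) *holds too.*
3. *If the Sylow 3-subgroup is non-abelian, then* (B) *holds.*
4. *If the Sylow 2-subgroup is quaternion, then* (W) *holds.*

*Abelian subgroups detect the anomalies of all representations of $G$ if and only if neither case 3 nor case 4 occurs. The GS conditions for $G\times SU(3)_C\times SU(2)_L$ are the two determinant conditions in* (2) *together with conditions 1–4 for $R_{GS}$.*

For the second part, note that conditions 1 and 2 involve only abelian subgroups. In case 3, $nV$ is anomaly free on every abelian 3-subgroup, but $nv\ne0$. In case 4, the defining representation is real on every abelian 2-subgroup but violates (W). Multiplying by a suitable integer prime to 3, respectively 2, removes the anomalies at the other primes. The last part is (2).

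### 3.4 Arbitrary finite groups

One might hope that some larger list of small subgroups detects the anomaly of every finite group. The following construction rules this out.

Fix $r\ge1$ and an odd prime $p$. Let $B=\Sigma_g\times T^2$, where $\Sigma_g$ is a surface of genus $g$ with $2g>r$. Write the two area classes as $\gamma_i=a_ib_i$ with $a_i,b_i\in H^1(B;\mathbb Z)$. Let $M$ be the circle bundle with Euler class $p(\gamma_1+\gamma_2)$, which is spin. Its fundamental group is $\pi_1B\times\mathbb Z$, with the product twisted by the bilinear cocycle $p(a_1\otimes b_1+a_2\otimes b_2)$.

The same cocycle defines a pro-$p$ group $\Gamma$ on the set $\Pi\times\mathbb Z_p^2\times\mathbb Z_p$. Here $\Pi$ is the pro-$p$ completion of $\pi_1\Sigma_g$, and $\mathbb Z_p$ denotes the $p$-adic integers. The last coordinate modulo $p$ is a character $x$, whose Chern class on $M$ is $X=\pm(\gamma_1+\gamma_2)$. The class $\theta=x\cup X^2\in H^5(\Gamma;\mathbb Z/p)$ has Bockstein $X^3$. Integration over the fibre gives $\langle\theta,M\rangle=\pm2\ne0$.

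Let $\Gamma'\subset\Gamma$ be a closed subgroup with $r$ generators. Open subgroups of $\Pi$ need at least $2g$ generators, so the image of $\Gamma'$ in $\Pi$ has infinite index. Such a subgroup is a free pro-$p$ group [18]. The kernel of $\Gamma'\to\Pi$ has cohomological dimension at most 3, so $\Gamma'$ has dimension at most 4.

Thus $\theta$ vanishes on $\Gamma'$, and hence on $\Gamma'U/U$ for some open normal subgroup $U\subset\ker x$ of $\Gamma$. This property persists when $U$ shrinks, and it depends only on the generators modulo $U$. By compactness of $\Gamma^r$, one $U$ works for all $r$-tuples.

Put $G=\Gamma/U$ and $R=x+x+x^{-2}$, so that $\det R=1$ and $c_3(R)=-2X^3$. This class is non-zero on $G$ and zero on each subgroup with $r$ generators. By (iii) we obtain:

**Theorem 2.** *For every $r$ there is a finite group with an anomalous representation of determinant one that is anomaly free on every subgroup generated by $r$ elements.*

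## 4 Family models and unification of gauge couplings

Theorem 1 gives the following conditions, where $n(\rho)$ counts Weyl multiplets including gauge multiplicity. In the first two rows we follow [1] and write $Q_N$ for the binary dihedral group of order $2N$.

| $G$ | Necessary and sufficient conditions |
|---|---|
| $Q_N$, $N\equiv0 \bmod 4$ | the number of pseudo-real doublets is even |
| $Q_N$, $N\equiv2\bmod4$ | $n(\mathbf1_i)-n(\mathbf1_{-i})\equiv0\bmod4$ for the two complex singlets |
| $T'$, with $\mathbf2'=\mathbf2\otimes\mathbf1'$ | $n(\mathbf1')-n(\mathbf1'')-n(\mathbf2')+n(\mathbf2'')\equiv0\bmod9$, and $n(\mathbf2)+n(\mathbf2')+n(\mathbf2'')$ is even |
| $\Delta(27)$ | $n(\mathbf3)-n(\bar{\mathbf3})\equiv0\bmod9$, and for each non-central element the singlet charges $0,\pm1$ sum to $0\bmod9$ |
| $\Delta(3\ell^2)$, triplets only | $F_2\equiv0\bmod\ell_*$ and $F_1\equiv0\bmod\gcd(3,\ell)\,\ell_*$ |

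In the last row $\ell_*=\ell/2$ if $\ell\equiv2\bmod4$, and $\ell_*=\ell$ otherwise. The prime 3 was treated in Section 3.1, and the derivation of (3) holds at every prime. For $p\ge5$, necessity follows from (C) for the analogues of $g_0$ and $g_1$. For $p=2$, the two sums in (A) are $3F_2-F_1$ and $-F_1$. In both cases sufficiency follows from (3).

The triplet count modulo 9 for $\Delta(27)$ appeared in [9] as a consequence of an $SU(3)$ origin. Here it holds without that assumption and is part of a sufficient set.

The GS mechanism cannot repair (W). The element $z$ is a commutator, so $\chi(z)=1$ and $(1-\chi)\otimes S$ does not contribute. The same is true of (B) when $n=n'$, because $g_0$ is then a commutator of $t$ and $g_1$. This covers all the groups $\Delta(3\ell^2)$ and $\Delta(6\ell^2)$.

For example, assign the three generations of the fifteen standard Weyl fermions to $\mathbf3$ of $\Delta(27)$, or to $\mathbf2+\mathbf1$ of $T'$. Both assignments pass every determinant test and every test on abelian subgroups. Both are anomalous, since 15 is odd and not a multiple of 9, and no choice of levels changes this.

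Now consider unification, $k_3g_3^2=k_2g_2^2$. In the $Q_6$ model of [1], both $\det R_3$ and $\det R_2$ equal the character of order 2. The first two conditions in (2) then allow two possibilities. Either $\chi$ has order 2 and $k_2,k_3$ are odd, or $\chi$ has order 4 and $k_2\equiv k_3\equiv2\bmod4$.

The choice $k_3=3$, $k_2=1$ made in [1] is of the first kind. For such $\chi$, each complex singlet in $S_0$ shifts $n(\mathbf1_i)-n(\mathbf1_{-i})$ by $\pm2$, and nothing else in $S$ shifts it. So this choice extends to a complete solution of (2) exactly when the number of Weyl fermions in complex singlets is even.

Renormalizable models with a non-abelian family symmetry need several Higgs doublets [1], and the higgsinos enter the count. Take a supersymmetric $\Delta(27)$ model in which quarks, leptons, right-handed neutrinos, $H_u$ and $H_d$ are all triplets. There are 20 triplets, and the determinant conditions hold with $\chi=1$ at any levels. One extra triplet flavon satisfies all abelian conditions, but cancellation requires a net number of extra triplets equal to 7 modulo 9. If these are gauge singlets, the one-loop running of the gauge couplings is unchanged.

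Three limits of these results should be noted. They take $G$ to be the exact symmetry group, and enlarging $G$ or adding a topological sector can change the pure $G$ anomaly [6, 8, 19]. Mixed anomalies with hypercharge are not included. Finally, for reducible subgroups of $SU(3)$ that lie in neither $SU(2)$ nor $SO(3)$, Section 3.1 settles all odd primes, but the prime 2 is settled only when the Sylow subgroup is one of those in Section 3.2.
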